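\documentclass[11pt]{amsart}
\usepackage{fullpage,cite,hyperref}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{lem*}{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ph}{\varphi}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\intt}{{\textstyle\int_0^t}}

\begin{document}
\title{Counting mapping classes by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ and $Y$ be finite complexes with $Y$ nilpotent.  Manin and Weinberger
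  proved that the number of classes in $[X,Y]$ whose rationalization has
  complexity at most $R$ is bounded by a polynomial in $R$, and deduced Gromov's
  conjecture on the number of classes of $L$-Lipschitz maps.  We give a shorter
  proof of both results.  One induction, carried out by explicit formulas,
  rounds each such class to a simplicial map from $X$ to a Postnikov stage of
  $Y$.  Since $X$ is never subdivided, this map is a list of integers of fixed
  length, and there are polynomially many choices for each entry.
\end{abstract}
\maketitle

\section{Introduction}

Rational homotopy theory determines a map from a finite complex to a nilpotent
space up to finitely many possibilities.  Writing $Y_{(0)}$ for the
rationalization of $Y$, the classical statement is as follows.
\begin{thm*}[Sullivan {\cite[10.2(i)]{Sul}}, Hilton--Mislin--Roitberg
    {\cite[II.5.4]{HMR}}]
  For a finite complex $X$ and a nilpotent space $Y$ of finite type, the fibers
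  of $[X,Y] \to [X,Y_{(0)}]$ are finite.
\end{thm*}
Manin and Weinberger \cite{MW} showed that these fibers can be arbitrarily
large, but that their size is at most polynomial in the complexity of the
rational class.  Following Gromov \cite{GrDil}, they measure complexity in two
ways:
\begin{enumerate}
\item by the norm of a representing homomorphism of differential graded algebras
  (DGAs), whose values on generators are confined to a fixed finite-dimensional
  space of forms;
\item by the Lipschitz constant of a representing map.
\end{enumerate}

The purpose of this paper is to simplify their proof.  It is convenient to use a
single notion which covers both (1) and (2).  Let $X$ be a finite simplicial
complex, and let $A^*X \subset \Omega^*X$ be its algebras of simplexwise rational
polynomial forms and simplexwise smooth real forms.  Fix a minimal model
$m_Y:\M_Y \to A^*Y$ and a system of free generators for $\M_Y$.  For a DGA
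homomorphism $\ph:\M_Y \to \Omega^*X$, let $\norm{\ph}$ be the largest supremum
norm of the image of a generator.  Say that a class $[f] \in [X,Y]$ has
\emph{size at most $R$} if $f^*m_Y$ is homotopic to some such $\ph$ with
$\norm{\ph} \leq R$.  This depends only on the image of $[f]$ in $[X,Y_{(0)}]$,
because that image determines the homotopy class of $f^*m_Y$.

\begin{thm} \label{thm:main}
  Let $X$ be a finite simplicial complex and $Y$ a nilpotent space of finite
  type.  Then the number of classes in $[X,Y]$ of size at most $R$ is bounded by
  a polynomial in $R$.
\end{thm}

\begin{cor}[Manin--Weinberger] \label{cor:MW}
  Let $X$ and $Y$ be finite complexes with $Y$ nilpotent.
  \begin{enumerate}[label={\textup{(\roman*)}}]
  \item Fix any finite-dimensional subspace $W \subset A^*X$ and any norm on it.
    The number of classes in $[X,Y]$ whose rationalization is represented by a
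    homomorphism $\M_Y \to A^*X$ taking the generators into the $R$-ball of $W$
    is bounded by a polynomial in $R$.
  \item Fix piecewise Riemannian metrics on $X$ and $Y$.  The number of classes
    in $[X,Y]$ which have the same rationalization as some $L$-Lipschitz map is
    bounded by a polynomial in $L$.
  \end{enumerate}
\end{cor}
Part (i) is the main theorem of \cite{MW}, numbered 4.6 there.  The two parts
bound the fibers of $[X,Y] \to [X,Y_{(0)}]$ polynomially in terms of (1) and (2)
respectively, which is \cite[Thm.~1.1]{MW}.  Part (ii) also contains
\cite[Thm.~1.2]{MW}, conjectured by Gromov in \cite[Ch.~7]{GrMS}: the
$L$-Lipschitz maps fall into polynomially many homotopy classes.

Maps and homotopies are based throughout.  Deleting every mention of basepoints
gives proofs of the unbased statements.

\subsection{The method and its sources}

The idea can be seen in \cite[Example 3.1]{MW}.  A map $S^3 \times S^4 \to S^4$
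is described by a degree $d$ and a Hopf invariant $h$, and a homotopy can change
$h$ by $2ad$ for any integer $a$.  In a DGA homotopy, $a$ may be any real number,
so if $d \neq 0$ we can change $h$ to $0$.  Rounding $a$ to the nearest integer
gives a genuine homotopy, after which $|h| \leq |d|$.

In general we perform one such rounding at each stage of a Postnikov tower of
$Y$.  The outcome is that every class of size at most $R$ is represented by
finitely many cochains on $X$, whose values lie in finite groups or in integer
intervals of polynomial length.  We then count these representatives.  For an
upper bound there is no need to know which of them are homotopic.

That last point accounts for most of the saving.  The proof in \cite{MW}, which
is the only earlier one we know, counts the classes of lifts at each stage as a
quotient by the fundamental group of a mapping space.  It therefore has to
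control how densely these groups sit in their rationalizations, using exact
sequences, several norms and quantitative four lemmas \cite[\S5]{MW}.  It also
needs separate inductions to move homomorphisms and Lipschitz maps into a
finite-dimensional space of forms \cite[\S4]{MW}.  None of these steps occurs
here.  Nor do we use the finiteness theorem quoted above, which follows from
Theorem \ref{thm:main}.

The ingredients all have a history.  Controlling a homotopy by rounding a real
cochain is an idea from the work of Chambers, Dotterrer, Manin and Weinberger
\cite{CDMW}, as recast by Guth \cite{Guth}.  Manin developed it into his
\emph{shadowing principle} \cite{PCDF}, which Hansen \cite{Han} extended to
nilpotent targets.  Our Proposition \ref{prop:round} is a combinatorial analogue
of that principle and borrows its strategy of pulling a genuine map toward a DGA
homomorphism one stage at a time.  We do not use the principle itself.  It
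produces Lipschitz maps, built on fine subdivisions of $X$, and counting those
directly gives only an exponential bound.  To work on the original triangulation
we use Dupont's chain homotopy $s$ \cite{Dup}, together with the gauge condition
$s\omega=0$ introduced by Getzler \cite{Get}.  The boundedness of $s$ takes the
place of the coisoperimetric inequality in \cite{GrDil,MW}.  Finally, writing a
map to a Postnikov tower as a list of cochains is classical \cite{May}; see
\cite{CKMSVW} for an algorithmic use and \cite{Eke} for related integral models.

\subsection{Structure of the paper}
Section 2 states the standard results we need and chooses a Sullivan model
adapted to a simplicial Postnikov tower.  Section 3 contains the rounding
argument.  In Section 4 we count, proving Theorem \ref{thm:main} and Corollary
\ref{cor:MW}.

\section{Forms and Postnikov towers}

We regard $X$ as a simplicial set by ordering its vertices, and we identify $Y$
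with its singular simplicial set.  Thus a continuous map $X \to Y$ is also a
simplicial map.  Cochains are normalized.  On a finite simplicial complex we give
each simplex the Euclidean metric with unit edges, and $\norm{\cdot}$ denotes the
supremum norm of a form or of a real cochain.

\subsection{Homotopies of DGAs}
For a simplicial set $S$, write $\Omega^*S[t,dt]$ for
$\Omega^*S \otimes {\wedge}(t,dt)$, where $\deg t=0$.  A \emph{homotopy} is a DGA
homomorphism $\Phi:\M \to \Omega^*S[t,dt]$.  Its ends $\Phi|_{t=0}$ and
$\Phi|_{t=1}$ are obtained by substituting for $t$ and setting $dt=0$.  It is
\emph{based} if its restriction to the basepoint of $S$ vanishes on elements of
positive degree.  The same definitions apply to any augmented DGA in place of
$\Omega^*S$.  The operator defined by $\intt \omega t^i=0$ and
$\intt \omega t^i\,dt=(-1)^{\deg\omega}\omega t^{i+1}/(i+1)$ satisfies
\begin{equation} \label{eq:int}
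  d\intt u+\intt du=u-u|_{t=0}.
\end{equation}

Suppose that $\M$ is a Sullivan algebra, that is, it is built by freely adjoining
generators of positive degree, the differential of each being a polynomial in the
earlier ones.  Then based homotopy of homomorphisms out of $\M$ is an equivalence
relation.  Moreover, the \emph{lifting lemma} holds: if
$w:\mathcal{B} \to \mathcal{C}$ is a quasi-isomorphism of augmented DGAs, then
every homomorphism $\M \to \mathcal{C}$ is based homotopic to one which factors
through $w$.  See \cite[\S6]{BoGu} for both facts, which hold over $\QQ$ and over
$\RR$.

\subsection{Dupont's operator}
Integration over simplices gives a chain map $I:\Omega^*S \to C^*(S;\RR)$, and
Whitney's elementary forms give a chain map $E$ in the other direction.  Dupont's
proof of the de Rham theorem \cite[Ch.~2]{Dup} provides an operator $s$ of degree
$-1$ on forms such that
\begin{equation} \label{eq:dupont}
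  IE=\id, \qquad \id=EI+ds+sd, \qquad Is=0, \qquad sE=0, \qquad s^2=0.
\end{equation}
The three operators commute with pullback by simplicial maps, and they restrict
to operators between $A^*S$ and $C^*(S;\QQ)$.  All of this, including the last
three identities, is proved for polynomial forms in \cite[\S3]{Get}.

On a simplex with vertices $e_i$, the form $s\omega$ is a finite sum of terms
$\pm\epsilon_{i_0 \cdots i_p} \wedge h_{i_p} \cdots h_{i_0}\omega$.  Here
$\epsilon_{i_0 \cdots i_p}$ is the Whitney form of a face, and $h_i$ is the
operator from the Poincar\'e lemma, given on forms of degree $n \geq 1$ by
$$(h_i\omega)_x=\int_0^1 \tau^{n-1}\,
\omega_{\tau x+(1-\tau)e_i}(x-e_i,\,\cdots)\,d\tau.$$
Evidently $\norm{h_i\omega} \leq \norm{\omega}$.  Hence, on a finite complex,
\emph{$s$ is bounded in the supremum norm}.  So is $E$, and
$\norm{I\omega} \leq \norm{\omega}$.  Since polynomial forms on a simplex are
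$C^1$-dense, these bounds also carry the identities above over to smooth forms.

\subsection{A model of the Postnikov tower} \label{S:tower}
Since $Y$ is nilpotent and of finite type, its homotopy groups are finitely
generated and its Postnikov tower has a principal refinement
\cite[\S II.2]{HMR}.  Splitting the groups into cyclic summands, we get a finite
tower
$$Y \xrightarrow{\ q\ } Y_r \to Y_{r-1} \to \cdots \to Y_0=*,$$
where $Y_r$ is the Postnikov stage of $Y$ in dimension $\dim X$ and
$Y_k \to Y_{k-1}$ is a principal $K(G_k,n_k)$-fibration, with $G_k$ cyclic and
$1 \leq n_1 \leq \cdots \leq n_r \leq \dim X$.  The map $q$ induces a bijection
$[X,Y] \to [X,Y_r]$.

We use the standard simplicial form of these fibrations
\cite[\S\S23--25]{May}.  If the cocycle $\kappa_k \in C^{n_k+1}(Y_{k-1};G_k)$
represents the $k$-invariant, then a simplicial map $S \to Y_k$ is by definition
a pair
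\begin{equation} \label{eq:pair}
  (f,c), \qquad f:S \to Y_{k-1}, \quad c \in C^{n_k}(S;G_k), \quad
  \delta c=f^*\kappa_k.
\end{equation}
Each $Y_k$ has a single vertex, and each $Y_k \to Y_{k-1}$ is a Kan fibration.

Sullivan algebras modeling such a tower are built using the following result.
See \cite{GrMo}, and \cite[Ch.~20]{Hal} for bases which are not simply connected.
\begin{lem*}[Hirsch lemma]
  Let $T \to B$ be a principal $K(G,n)$-fibration over a connected base, and let
  $\M \to A^*B$ be a quasi-isomorphism.  If $G$ is finite, then the composite
  $\M \to A^*T$ is a quasi-isomorphism.  If $G=\ZZ$, then an extension of this
  composite to $\M \otimes {\wedge}(v)$, where $\deg v=n$ and $dv \in \M$, is a
  quasi-isomorphism provided that the image of $v$ restricts to a nonzero class
  in $H^n(K(\ZZ,n);\QQ)$.
\end{lem*}

We now choose particular quasi-isomorphisms $m:\M_k \to A^*Y_k$, each extending
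the last, starting from $\M_0=\QQ$.  Pullbacks along $Y_k \to Y_{k-1}$ are left
out of the notation.  If $G_k$ is finite, put $\M_k=\M_{k-1}$.  If $G_k=\ZZ$,
choose a closed element $p_k \in \M_{k-1}$ whose class corresponds to that of
$\kappa_k$, so that
$$I\,m(p_k)=\kappa_k+\delta b_k
\qquad\text{for some } b_k \in C^{n_k}(Y_{k-1};\QQ).$$
Let $u_k$ be the cochain which \eqref{eq:pair} associates to the identity map of
$Y_k$; thus $\delta u_k=\kappa_k$.  Define
$$\M_k=\M_{k-1} \otimes {\wedge}(v_k), \qquad dv_k=p_k, \qquad
m(v_k)=E(u_k+b_k)+s\,m(p_k).$$
By \eqref{eq:dupont}, $d\,m(v_k)=(EI+ds)\,m(p_k)=m(p_k)$, so $m$ is a DGA
homomorphism.  On the fiber, $m(v_k)$ restricts to $Eu_k$, which represents the
fundamental class.  Hence $m$ is a quasi-isomorphism.

The reason for this choice is that pullbacks are easy to read off.  For a map
$(f,c):S \to Y_k$,
\begin{equation} \label{eq:pull}
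  (f,c)^*m(v_k)=E(c+f^*b_k)+s\,f^*m(p_k),
\end{equation}
and so, by \eqref{eq:dupont},
\begin{equation} \label{eq:gauge}
  I\bigl((f,c)^*m(v_k)\bigr)=c+f^*b_k \qquad\text{and}\qquad
  s\bigl((f,c)^*m(v_k)\bigr)=0.
\end{equation}
For a homomorphism $\ph$ from $\M_k$ to the forms on a finite complex, we write
$\norm{\ph}=\max_j \norm{\ph(v_j)}$.

\section{Rounding}

We first round cochains, and then maps.

\begin{lem} \label{lem:round}
  For every finite simplicial pair $(S,S')$ there is a constant $C$ such that
  each $a \in C^n(S,S';\RR)$ is within $C(1+\norm{\delta a})$ of a cocycle
  $z \in C^n(S,S';\ZZ)$.
\end{lem}
\begin{proof}
  The space of cochains is finite-dimensional and $\delta$ is injective on a
  complement of its kernel, so $a$ is within $C\norm{\delta a}$ of a real
  cocycle.  Since $\delta$ is an integer matrix, its kernel has a basis of
  integral cocycles.  Round the coordinates with respect to this basis.
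\end{proof}

\begin{prop} \label{prop:round}
  There is a polynomial $P$, depending only on $X$ and the choices made in
  \S\ref{S:tower}, with the following property.  Let $f:X \to Y_r$ be a
  simplicial map such that $f^*m$ is homotopic to a homomorphism
  $\ph:\M_r \to \Omega^*X$ with $\norm{\ph} \leq R$.  Then $f$ is homotopic to a
  simplicial map $g:X \to Y_r$ with $\norm{g^*m} \leq P(R)$.
\end{prop}
\begin{proof}
  Call a form, cochain or homomorphism \emph{small} if its norm is bounded by a
  polynomial in $R$ which depends only on $X$ and the choices in
  \S\ref{S:tower}.  Smallness is preserved by sums, by wedge products, and by
  $I$, $E$ and $s$.  Let $\Phi$ be a based homotopy with $\Phi|_{t=0}=f^*m$ and
  $\Phi|_{t=1}=\ph$.  We assume no bound on $f^*m$ or on $\Phi$.

  Let $Z=X \times \Delta^1$, let $X_0$ and $X_1$ be its ends, and let $\ell$ be
  the edge over the basepoint.  Forms on $X$ are regarded as forms on $Z$ via the
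  projection.  Let $\lambda \in \Omega^0Z$ be the affine coordinate on $\Delta^1$
  which is $1$ on $X_0$ and $0$ on $X_1$.  By induction on $k$, we construct a
  simplicial map and a homomorphism
  $$F:Z \to Y_k, \qquad \Theta:\M_k \to \Omega^*Z[t,dt]$$
  such that:
  \begin{enumerate}[label={(\alph*)}]
  \item $F$ is constant on $\ell$, and on $X_0$ it is the projection of $f$ to
    $Y_k$;
  \item $\Theta|_{t=0}=F^*m$;
  \item for each generator $v_j$ of $\M_k$, the form $\Theta(v_j)$ vanishes on
    $\ell$, equals $\Phi(v_j)$ on $X_0$, and involves neither $t$ nor $dt$ on
    $X_1$;
  \item the homomorphism $\psi=\Theta|_{t=1}$ is small.
  \end{enumerate}
  This will suffice.  For $k=r$, the map $F$ is a based homotopy from $f$ to
  $g=F|_{X_1}$, and (b) and (c) give $g^*m=\psi|_{X_1}$, which is small by (d).

  The case $k=0$ is trivial.  Suppose $F$ and $\Theta$ have been constructed at
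  stage $k-1$.  By the covering homotopy property, $F$ has a lift
  $(F,c):Z \to Y_k$ satisfying (a).  If $G_k$ is finite, then $\M_k=\M_{k-1}$ and
  the step is complete.  Otherwise there is one new generator $v=v_k$.  We first
  extend $\Theta$ over $v$ without regard to (d), and then correct both the
  extension and the lift.

  \smallskip\noindent\emph{Extension.}  Put
  $$\eta=(F,c)^*m(v)+\intt\Theta(dv)+d\bigl(\lambda\intt\Phi(v)\bigr).$$
  Since $\Theta(dv)$ is closed and equals $F^*m(dv)$ at $t=0$, identity
  \eqref{eq:int} gives $d\eta=\Theta(dv)$.  The last two terms of $\eta$ vanish
  at $t=0$.  They also vanish on $X_1$, where $\Theta(dv)$ has no $dt$ term and
  $\lambda=0$.  All three terms vanish on $\ell$.  On $X_0$ we have
  $$\eta=\Phi(v)|_{t=0}+\intt d\Phi(v)+d\intt\Phi(v)=\Phi(v).$$
  Thus the choice $\Theta(v)=\eta$ would satisfy (b) and (c).

  \smallskip\noindent\emph{Correction.}  Consider the form
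  $$\alpha=\eta|_{t=1}-\lambda\ph(v) \in \Omega^{n_k}Z.$$
  It vanishes on $X_0 \cup \ell$, and on $X_1$ it agrees with $(F,c)^*m(v)$.  By
  \eqref{eq:gauge} and the naturality of $s$, it follows that $s\alpha$ vanishes
  on $X_0 \cup \ell \cup X_1$.  Although $\alpha$ may be large, its differential
  $$d\alpha=\psi(dv)-d\lambda \wedge \ph(v)-\lambda\ph(dv)$$
  is small, because $dv$ is a fixed polynomial in the earlier generators.  So
  $\delta I\alpha=I\,d\alpha$ is small, and Lemma \ref{lem:round} provides a
  cocycle $z \in C^{n_k}(Z,X_0 \cup \ell;\ZZ)$ such that $I\alpha-z$ is small.

  At stage $k$, take the map $(F,c-z):Z \to Y_k$, and extend $\Theta$ by
  $$\Theta(v)=\eta-Ez-d(t\,s\alpha).$$
  Both correction terms are closed, so $d\Theta(v)=\Theta(dv)$.  Condition (a)
  holds because $z$ vanishes on $X_0 \cup \ell$.  Condition (b) holds because, by
  \eqref{eq:pull},
  $$\Theta(v)|_{t=0}=(F,c)^*m(v)-Ez=(F,c-z)^*m(v).$$
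  Condition (c) holds because $d(t\,s\alpha)$ vanishes on
  $X_0 \cup \ell \cup X_1$, while $Ez$ vanishes on $X_0 \cup \ell$ and involves
  neither $t$ nor $dt$.  Finally, by \eqref{eq:dupont},
  $$\psi(v)=\lambda\ph(v)+\alpha-Ez-ds\alpha
  =\lambda\ph(v)+E(I\alpha-z)+s\,d\alpha.$$
  Each of the three terms on the right is small, which proves (d).
\end{proof}

\section{Counting mapping classes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By the lifting lemma, we can fix a homomorphism $\rho:\M_r \to \M_Y$ with
  $m_Y\rho \simeq q^*m$.  Suppose that $[f]$ has size at most $R$, so that
  $f^*m_Y \simeq \ph$ with $\norm{\ph} \leq R$.  Then $(qf)^*m \simeq \ph\rho$.
  Each $\rho(v_k)$ is a fixed polynomial in the generators of $\M_Y$, so
  $\norm{\ph\rho}$ is bounded by a polynomial in $R$.  By Proposition
  \ref{prop:round}, $qf$ is homotopic to a simplicial map $g:X \to Y_r$ with
  $$\norm{g^*m} \leq Q(R),$$
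  where the polynomial $Q$ is independent of $f$.  As $[X,Y] \to [X,Y_r]$ is
  injective, it is enough to count the simplicial maps $g$ which satisfy this
  inequality.

  Write $g_k=(g_{k-1},c_k)$ for the projection of $g$ to $Y_k$, so that $g$ is
  determined by the cochains $c_1,\ldots,c_r$.  Let $N(n)$ be the number of
  nondegenerate $n$-simplices of $X$.  If $G_k$ is finite, there are at most
  $|G_k|^{N(n_k)}$ possibilities for $c_k$.  If $G_k=\ZZ$, then by
  \eqref{eq:gauge},
  $$\norm{c_k+g_{k-1}^*b_k}=\norm{I\,g^*m(v_k)} \leq Q(R).$$
  So once $g_{k-1}$ is known, each value of $c_k$ is an integer in a known
  interval of length $2Q(R)$.  Choosing $c_1,\ldots,c_r$ in turn, we find that
  the number of maps $g$ is at most
  \begin{equation} \label{eq:count}
    \prod_{G_k\text{ finite}} |G_k|^{N(n_k)}
    \prod_{G_k=\ZZ} \bigl(2Q(R)+1\bigr)^{N(n_k)},
  \end{equation}
  which is a polynomial in $R$.
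\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MW}]
  For (i), all norms on $W$ are equivalent.  Hence the classes in question have
  size at most $CR$ for a constant $C$, and Theorem \ref{thm:main} applies.

  For (ii), size depends only on the rationalization, so it is enough to show
  that the class of an $L$-Lipschitz map has size polynomial in $L$.  This is
  Gromov's observation \cite{GrDil} that Lipschitz constants bound pullbacks of
  forms; we supply the routine smoothing.  The statement is invariant under
  Lipschitz homotopy equivalence, so we may assume that $X$ and $Y$ are
  simplicial complexes embedded linearly in Euclidean spaces.  We may also assume
  $L \geq 1$.  Let $U$ be an open neighborhood of $Y$ which deformation retracts
  to $Y$, and choose $\varepsilon>0$ so that $U$ contains the closed
  $\varepsilon$-neighborhood $D$ of $Y$.  We will apply Theorem \ref{thm:main}
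  with target $U$.

  Let $f:X \to Y$ be $L$-Lipschitz.  Extend each coordinate of $f$ to a Lipschitz
  function on the ambient space of $X$ without increasing its Lipschitz constant,
  convolve with a narrow bump function, and translate slightly to restore the
  basepoint.  This gives a smooth based map $f':X \to D$ which is $CL$-Lipschitz
  and within $\varepsilon$ of $f$.  It is homotopic to $f$ in $U$ along straight
  lines.

  Let $S$ be the simplicial set of smooth singular simplices of $U$.  By the de
  Rham theorem, the map from the algebra $\Omega^*_{\mathrm{dR}}U$ of ordinary
  smooth forms to $\Omega^*S$ is a quasi-isomorphism.  So the composite
  $\M_U \to A^*U \to \Omega^*S$ lifts up to homotopy to some
  $\mu:\M_U \to \Omega^*_{\mathrm{dR}}U$, chosen independently of $f$.  Since
  $f'$ is a simplicial map $X \to S$, we get $(f')^*m_U \simeq (f')^*\mu$.  For a
  generator $y$ of degree $n$, the form $\mu(y)$ is bounded on the compact set
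  $D$, so $\norm{(f')^*\mu(y)}=O(L^n)$.  Only the finitely many generators with
  $n \leq \dim X$ contribute, and therefore $[f]$ has size $O(L^{\dim X})$.
\end{proof}

\begin{rmk}
  The proof gives an explicit, though not sharp, exponent.  Assign positive
  weights $w_k$ to the $v_k$ so that every monomial of $dv_k$ has total weight at
  most $w_k$.  If $\norm{\ph(v_k)}=O(L^{w_k})$ for all $k$ in Proposition
  \ref{prop:round}, then at stage $k$ each of $d\alpha$, $I\alpha-z$ and
  $\psi(v_k)$ is $O(L^{w_k})$.  The corresponding factor of \eqref{eq:count} then
  becomes $O(L^{w_kN(n_k)})$.  For simply connected $Y$ we can take
  $w_k=2n_k-2 \geq n_k$, since a monomial of $dv_k$ has degree $n_k+1$ and at
  least two factors.  In that case the number in Corollary \ref{cor:MW}(ii) is
  $O(L^e)$, where
  $$e=\sum_{n=2}^{\dim X} (2n-2)\,N(n)\rk\pi_n(Y).$$
\end{rmk}

\begin{thebibliography}{CDMW18}

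\bibitem[BG76]{BoGu}
A.~K. Bousfield and V.~K.~A.~M. Gugenheim, \emph{On PL de Rham theory and
rational homotopy type}, Mem. Amer. Math. Soc. \textbf{8} (1976), no.~179.

\bibitem[\v{C}+14]{CKMSVW}
M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, F.~Sergeraert,
L.~Vok\v{r}\'{\i}nek, and U.~Wagner, \emph{Computing all maps into a sphere},
J. ACM \textbf{61} (2014), Art.~17.

\bibitem[CDMW18]{CDMW}
G.~R. Chambers, D.~Dotterrer, F.~Manin, and S.~Weinberger, \emph{Quantitative
null-cobordism}, J. Amer. Math. Soc. \textbf{31} (2018), 1165--1203.

\bibitem[Dup78]{Dup}
J.~L. Dupont, \emph{Curvature and characteristic classes}, Lecture Notes in
Math., vol.~640, Springer, 1978.

\bibitem[Eke02]{Eke}
T.~Ekedahl, \emph{On minimal models in integral homotopy theory}, Homology
Homotopy Appl. \textbf{4} (2002), 191--218.

\bibitem[Get09]{Get}
E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math.
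(2) \textbf{170} (2009), 271--301.

\bibitem[GM81]{GrMo}
P.~A. Griffiths and J.~W. Morgan, \emph{Rational homotopy theory and differential
forms}, Progress in Math., vol.~16, Birkh\"auser, 1981.

\bibitem[Gro78]{GrDil}
M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom.
\textbf{13} (1978), 303--310.

\bibitem[Gro99]{GrMS}
M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces},
Progress in Math., vol.~152, Birkh\"auser, 1999.

\bibitem[Gut17]{Guth}
L.~Guth, \emph{Recent progress in quantitative topology}, Surveys in Differential
Geometry \textbf{22} (2017), 191--216.

\bibitem[Hal83]{Hal}
S.~Halperin, \emph{Lectures on minimal models}, M\'em. Soc. Math. France (N.S.)
\textbf{9--10} (1983).

\bibitem[Han25]{Han}
K.~Hansen, \emph{Volumes of nullhomotopies in nilpotent spaces},
arXiv:2510.00159, 2025.

\bibitem[HMR75]{HMR}
P.~Hilton, G.~Mislin, and J.~Roitberg, \emph{Localization of nilpotent groups and
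spaces}, North-Holland Math. Studies, vol.~15, North-Holland, 1975.

\bibitem[Man19]{PCDF}
F.~Manin, \emph{Plato's cave and differential forms}, Geom. Topol. \textbf{23}
(2019), 3141--3202.

\bibitem[MW20]{MW}
F.~Manin and S.~Weinberger, \emph{Integral and rational mapping classes}, Duke
Math. J. \textbf{169} (2020), 1943--1969; arXiv:1802.05784.

\bibitem[May67]{May}
J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem[Sul77]{Sul}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES
\textbf{47} (1977), 269--331.

\end{thebibliography}
\end{document}
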